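\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Fibering subgroups of Poincar\'e duality groups]
{Fibering subgroups of Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a fibering theorem for arbitrary finitely generated subgroups $K$ of three-dimensional Poincar\'e duality groups. If $K$ commensurates a finitely generated subgroup $H$ of infinite index, then $H$ is free or a closed surface group. Unless $H$ is cyclic, $K$ virtually fibers over $\Z$ with fiber commensurable to $H$. No coherence or finite presentability is assumed. It follows that a three-dimensional Poincar\'e duality group with a non-trivial finitely generated ascendant subgroup of infinite index is a $3$--manifold group.
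\end{abstract}

\maketitle

\section{Introduction}

A Poincar\'e duality group of dimension $n$, or \emph{$\PD_n$ group}, has the homological properties of the fundamental group of a closed aspherical $n$--manifold. Wall asked whether every $\PD_3$ group is the fundamental group of such a manifold \cite[Problem G2]{wall}. A long-standing approach to this question is to recover, by algebraic means, the known structure of subgroups of $3$--manifold groups.

The fibering theorems are a basic part of this structure. Stallings \cite{stallingsfiber} showed that a map from the group of a compact aspherical $3$--manifold onto $\Z$, with finitely generated kernel, comes from a fibration. Hempel and Jaco \cite{hempeljaco} treated arbitrary infinite quotients, with finitely presented kernel. Scott proved that finitely generated $3$--manifold groups are finitely presented and have compact cores \cite{scott,scottcore}. Because of this, finite generation of the kernel is enough, and the fibering theorems apply equally to all finitely generated subgroups.

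No analogue of Scott's theorem is known for $\PD_3$ groups. Whether their finitely generated subgroups are of type $\FP_2$ is Question 11 in Hillman's list \cite{hillmanq}. The algebraic fibering theorems have therefore taken $\FP_2$ as a hypothesis. Bieri and Hillman \cite{bierihillman} described the subnormal $\FP_2$ subgroups of infinite index, and Hillman \cite{hillman06} extended this to ascendant subgroups. Here $H$ is \emph{ascendant} in $G$ if there is a well-ordered ascending chain from $H$ to $G$, with each term normal in the next and with unions taken at limit ordinals.

There are similar results for commensurators. Recall that $K$ \emph{commensurates} $H$ if $H$ is commensurable with $kHk^{-1}$ for all $k\in K$. Kropholler \cite[Theorem 4.1]{kropholler} determined the commensurators of $\PD_{n-1}$ subgroups of $\PD_n$ groups. Margolis \cite[Theorem 7.3]{margolis} proved that commensurated subgroups of type $\FP$ in Poincar\'e duality groups satisfy Poincar\'e duality. The algebraic core theorem of Kapovich and Kleiner \cite{kapovichkleiner} gives a boundary structure to one-ended subgroups of $\PD_3$ groups, again provided they are of type $\FP_2$.

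Finite generation is known to suffice when the subgroup is normal in the whole group and the quotient is $\Z$, or another Poincar\'e duality group. This is due to Hillman and Kochloukova \cite{hillmankoch}. See Fisher, Italiano and Kielak \cite{fik} for recent work on the case of quotient $\Z$.

\medskip

Here we remove the hypothesis $\FP_2$ with no condition on the quotient, and inside an arbitrary finitely generated subgroup. Call $(K,H)$ a \emph{fiber pair} if $K$ is a finitely generated group and $H$ is a non-trivial finitely generated subgroup of infinite index that is commensurated by $K$.

\begin{theorem}\label{main}
Let $(K,H)$ be a fiber pair such that $K$ is a subgroup of a $\PD_3$ group $G$. Then one of the following holds:
\begin{enumerate}
\item $H$ is infinite cyclic;
\item $H$ is a non-abelian free group;
\item $H$ is a closed surface group and $K$ has finite index in $G$.
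\end{enumerate}
In the last two cases $K$ has a finite-index subgroup $H_0\rtimes\Z$, with $H_0$ commensurable to $H$.
\end{theorem}

The difficulty is that $K$ may have infinite index in $G$. It is then not known in advance to satisfy any form of duality, or any finiteness condition beyond finite generation. This generality is what is needed for ascendant subgroups, which are not assumed to be commensurated by the whole group.

\begin{corollary}\label{ascendant}
Let $H$ be a non-trivial finitely generated ascendant subgroup of infinite index in a $\PD_3$ group $G$. Then $H$ is finitely presented, and $G$ is the fundamental group of a closed aspherical $3$--manifold that is Seifert fibered or virtually fibers over the circle.
\end{corollary}

\begin{remark}
Theorem \ref{main} answers Hillman's Question 11 for subgroups $H$ that belong to a fiber pair. It does not answer the question for all finitely generated subgroups. In particular, we do not treat the case where the commensurator of $H$ is an infinite ascending union of finite extensions of $H$. The last section shows that the theorem fails in dimension four.
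\end{remark}

The main step is the following finiteness theorem. When $n=3$ its last hypothesis holds automatically.

\begin{theorem}\label{main2}
Let $n\geq 3$ and let $(K,H)$ be a fiber pair such that $K$ is a subgroup of a $\PD_n$ group. If $H$ is of type $\FP_{n-2}$ then $H$ is of type $\FP$.
\end{theorem}

Our proof has a parallel in an argument of Forester and Martino, from their proof of accessibility for finite-index splittings \cite[Lemma 2.3 and Proposition 3.1]{fm}. The vertex stabilizers of a locally finite tree are commensurable, so they share their minimal subtree, or fixed end, in any other tree. Such an object therefore cannot be confined to the preimage of a single vertex.

A similar principle holds for cycles, with the graph of cosets $K/H$ in place of the locally finite tree. A cycle carried by $H$ can be moved to any other coset, and so can be sent to infinity along either half of a geodesic line. This gives two infinite fillings of the cycle. Together they form a tube, which separates $G$ by duality. The main point is to show that the inside of the tube stays uniformly close to $K$. A cross-section of the inside then fills the original cycle uniformly close to $H$.

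Moving loops along rays of cosets is a technique from the study of semistability; see Conner and Mihalik \cite{connermihalik}. For quotient $\Z$, the two fillings correspond to the two Novikov rings used in \cite{fik}. Our use of complementary components and their stabilizers is modeled on \cite{kapovichkleiner}.

\section{Preliminaries}

General references for this section are \cite{bieri,brown}. A group is of type $\FP_q$ if the trivial module $\Z$ has a projective resolution that is finitely generated in degrees at most $q$. It is of type $\FP$ if $\Z$ has a finite resolution by finitely generated projective modules. A group of type $\FP_q$ and cohomological dimension at most $q$ is of type $\FP$.

A \emph{$\PD_n$ group} is a group $G$ of type $\FP$ such that $H^i(G;\Z G)$ vanishes for $i\neq n$ and is infinite cyclic for $i=n$. Such a group is torsion-free. It is \emph{orientable} if it acts trivially on $H^n(G;\Z G)$, and then $H^i(G;M)\cong H_{n-i}(G;M)$ for every module $M$. Every $\PD_n$ group has an orientable $\PD_n$ subgroup of index at most two. By Strebel's theorem \cite{strebel}, subgroups of infinite index have cohomological dimension at most $n-1$.

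\begin{definition}[Coset graphs]
Let $(K,H)$ be a fiber pair and $G$ a finitely generated group containing $K$. Fix a finite generating set of $G$ that contains generating sets of $H$ and $K$. Let $\Gamma$ be the Cayley graph and $d$ the word metric. For $A\subset G$ put
\[ N_r(A)=\{x\in G \mid d(x,A)\leq r\}. \]
For $k\in K$ and $r\geq 0$, the set $N_r(kH)$ spans a connected subgraph of $\Gamma$.

The \emph{coset graph} $X$ has vertex set $K/H$, with distinct cosets $v,v'$ adjacent when $d(v,v')=1$. We regard a coset both as a vertex of $X$ and as a subset of $G$. The group $K$ acts on $X$, transitively on vertices.
\end{definition}

\begin{lemma}\label{cosets}
The graph $X$ is connected and locally finite, and contains a geodesic line $(v_i)_{i\in\Z}$ with $v_0=H$. Any two cosets in $K/H$ are at finite Hausdorff distance in $G$. For each $r$ there is a number $c$ such that, if $d(v,v')\leq r$, then both this Hausdorff distance and $d_X(v,v')$ are at most $c$.
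\end{lemma}

\begin{proof}
Connectedness follows from the choice of generators. A coset within distance $r$ of $H$ lies in $HkH$ for some $k\in K$ of length at most $r$. Each such double coset is a finite union of cosets, so only finitely many cosets are within distance $r$ of $H$. In particular $X$ is locally finite. The subgroup $H\cap kHk^{-1}$ is at finite Hausdorff distance from both $H$ and $kH$, which gives the second statement. The third follows by transitivity. Finally, $X$ is infinite, so it contains arbitrarily long geodesic segments with midpoint $H$. A subsequence of these converges to a line.
\end{proof}

We fix such a line, and put $\Lambda=\bigcup_i v_i\subset G$. We say that $X$ is \emph{linear} if it lies in a bounded neighborhood of the line.

\begin{lemma}\label{linear}
If $X$ is linear then $K$ has a finite-index subgroup $H_0\rtimes\Z$, with $H_0$ commensurable to $H$.
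\end{lemma}

\begin{proof}
The graph $X$ has two ends. Let $K^+$ be the subgroup fixing both. Choose a set $A$ of vertices, with finitely many edges leaving it, that contains one end but not the other. Then
\[ \varphi(k)=|kA\setminus A|-|A\setminus kA| \]
defines a homomorphism $K^+\to\Z$. The edges leaving $kA$ are at uniformly bounded distance from the vertex $kH$. So, outside a ball of fixed radius about $kH$, the set $kA$ consists of the vertices on one side of $kH$. Hence $\varphi$ is bounded on a subset of $K^+$ if and only if $d_X(H,kH)$ is bounded on that subset. It follows that $\varphi$ is non-zero, that it vanishes on $H\cap K^+$, and that its kernel $H_0$ meets only finitely many cosets of $H$.
\end{proof}

By the theorems of Grushko and Stallings \cite{stallingsends}, a finitely generated torsion-free group has the form
\begin{equation}\label{grushko}
H=H_1\ast\dots\ast H_s\ast F,
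\end{equation}
where $F$ is free of finite rank and each $H_i$ is finitely generated and one-ended.

\begin{lemma}\label{factor}
Let $(K,H)$ be a fiber pair with $H$ as in \eqref{grushko}. For each $i$ there is a subgroup $K_i\subset K$ such that $(K_i,H_i)$ is a fiber pair and $K_i\cap H=H_i$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of $H$--conjugates of $H_1,\dots,H_s$. Distinct members of $\mathcal S$ intersect trivially, and every finitely generated one-ended subgroup of $H$ lies in one of them. Let $k\in K$ and $P\in\mathcal S$. The group $kPk^{-1}\cap H$ has finite index in $kPk^{-1}$, so it lies in some $P'\in\mathcal S$. Likewise $k^{-1}P'k\cap H$ lies in a member of $\mathcal S$. This member meets $P$ non-trivially, so it is $P$. Thus $kPk^{-1}$ is commensurable with $P'$.

The rule $k\cdot P=P'$ defines an action of $K$ on $\mathcal S$. It extends the conjugation action of $H$, which has finitely many orbits. Let $K_i$ be the stabilizer of $H_i$. It commensurates $H_i$, and $K_i\cap H=H_i$. There are finitely many double cosets $K_i\backslash K/H$, so $K_i$ acts cocompactly on $X$. Since $X$ is connected and locally finite, $K_i$ is generated by the vertex stabilizer $H_i$ and finitely many further elements. Since $X$ is infinite, $H_i$ has infinite index in $K_i$.
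\end{proof}

\begin{lemma}\label{chain}
Let $H$ be a non-trivial finitely generated ascendant subgroup of infinite index in a finitely generated group $G$. Then $(K,H)$ is a fiber pair for some $K\subset G$.
\end{lemma}

\begin{proof}
Let $C$ be the commensurator of $H$ in $G$. If the lemma fails, then $H$ has finite index in every finitely generated subgroup of $C$ that contains it. Let $(N_\alpha)$ be a chain witnessing that $H$ is ascendant. We show by induction that $N_\alpha\subset C$; only the successor step needs proof.

If $g\in N_{\alpha+1}$ then $gHg^{-1}\subset N_\alpha\subset C$. So $H$ has finite index in $\langle H,gHg^{-1}\rangle$, and $H\cap gHg^{-1}$ has finite index in $gHg^{-1}$. The same statement for $g^{-1}$ shows that this intersection has finite index in $H$. Thus $g\in C$.

We conclude that $G=C$. As $G$ is finitely generated, $H$ has finite index in $G$, a contradiction.
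\end{proof}

\begin{definition}[Infinite chains]
Let $M$ be a finitely generated free module over a subgroup $J\subset G$, with a chosen basis. As an abelian group, $M$ has a basis consisting of the elements $gx$, where $g\in J$ and $x$ is in the module basis. We say that $gx$ has \emph{position} $g$. Let $\wh M$ be the group of all integer combinations of these elements, finite or infinite. The \emph{support} of such a combination is the set of positions at which it has a non-zero coefficient.

An additive map has \emph{finite displacement} if, for some $r$, it sends each basis element to an element supported within distance $r$ of its position. Such a map extends to infinite combinations, and identities between such maps remain true for the extensions. A map has finite displacement whenever it is equivariant for a subgroup of $G$ that has finitely many orbits on the basis of the domain.
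\end{definition}

\begin{definition}[Two resolutions]
From now on $G$ is an orientable $\PD_n$ group containing $K$, with $n\geq3$. Extend the cellular chain complex $C_1\to C_0$ of $\Gamma$ to a resolution
\[ 0\to C_n\to C_{n-1}\to\dots\to C_0\to\Z\to 0, \]
with $C_i$ finitely generated and free for $i<n$, and $C_n$ finitely generated and projective. Put $D_i=\Hom_G(C_{n-i},\Z G)$, regarded as a left module. By duality, $D$ is again a projective resolution of $\Z$. We denote its differential by $\partial$.

For $i\geq1$ the module $D_i$ is free, and $\wh D_i$ is the group of all integer-valued functions on the $\Z$--basis of $C_{n-i}$. Thus $\wh D_n$ and $\wh D_{n-1}$ consist of the functions on the vertices and on the edges of $\Gamma$, and $\partial\colon\wh D_n\to\wh D_{n-1}$ is the usual coboundary. Cycles in $\wh D_n$ are constant functions. Because $C$ is exact, every cycle in $\wh D_{n-1}$ is $\partial f$ for some $f\colon G\to\Z$.

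Let $E$ be a free resolution of $\Z$ over $\Z H$, and $\iota\colon E\to D$ an $H$--equivariant chain map over the identity of $\Z$.
\end{definition}

\begin{lemma}\label{return}
Let $1\leq q<n$ and suppose that $E_i$ is finitely generated for $i\leq q$.
\begin{enumerate}
\item\label{r1} Suppose there is a number $R$ such that, for every cycle $\zeta\in E_q$, we have $\iota\zeta=\partial b$ with $b\in D_{q+1}$ supported in $N_R(H)$. Then $H$ is of type $\FP_{q+1}$.
\item\label{r2} Suppose $E_{q+1}$ is finitely generated. If $\zeta\in\wh E_q$ is a cycle and $\iota\zeta=\partial b$, with $b\in\wh D_{q+1}$ supported in some $N_R(H)$, then $\zeta\in\partial\wh E_{q+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $D$ and $E$ are projective resolutions over $\Z H$. Choose an $H$--equivariant chain map $\pi\colon D\to E$ and homotopy $\sigma$ with $\pi\iota-1=\partial\sigma+\sigma\partial$. If $\zeta$ is a finite cycle and $\iota\zeta=\partial b$ with $b$ finite, then
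\[ \zeta=\partial(\pi b-\sigma\zeta). \]
The basis elements of $D_{q+1}$ with position in $N_R(H)$ form finitely many $H$--orbits. So in \eqref{r1} the elements $\pi b-\sigma\zeta$ all lie in one finitely generated submodule of $E_{q+1}$. Hence the module of $q$--cycles is finitely generated. In \eqref{r2}, the map $\sigma$ and the restriction of $\pi$ to any bounded neighborhood of $H$ have finite displacement in the relevant degrees. The displayed formula therefore holds for infinite chains too.
\end{proof}

\section{Main results}

We prove two propositions and then deduce the theorems. The first moves a cycle to infinity in both directions along the line $(v_i)$. The second uses the resulting tube to fill the cycle near $H$. We allow infinite cycles because they are needed to identify $H$ and $K$ in Theorem \ref{main}.

\begin{proposition}\label{transport}
Let $1\leq q<n$ and suppose that $E_i$ is finitely generated for $i\leq q$. There is a number $r$ with the following property. For every cycle $\zeta\in\wh E_q$ there are chains
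\[ b^+=\sum_{i\geq0}\beta_i^+ \quad\text{and}\quad b^-=\sum_{i\leq 0}\beta_i^- \]
in $\wh D_{q+1}$, depending linearly on $\zeta$, such that $\partial b^+=\partial b^-=\iota\zeta$. Each $\beta_i^\pm$ is supported in $N_r(v_i)$, and also in a bounded neighborhood of $\supp\zeta$ whose radius may depend on $i$.
\end{proposition}

\begin{proof}
Let $T\subset K$ be a finite set of representatives of the cosets adjacent to $H$. For $t\in T$ let $tE$ be the translate of $E$ by $t$. It is a free resolution over $tHt^{-1}$, with positions in $tH$. Define $\iota_t\colon tE\to D$ by $\iota_t(tx)=t\,\iota(x)$.

Both $E$ and $tE$ are free resolutions over $H_t=H\cap tHt^{-1}$. Hence there are an $H_t$--equivariant chain map $\theta_t\colon E\to tE$ and homotopy $h_t$ with
\[ \iota-\iota_t\theta_t=\partial h_t+h_t\partial. \]
Since $H_t$ has finite index in $H$, the maps $\theta_t$ and $h_t$ have finite displacement in degrees at most $q$. Let $r$ bound these displacements for all $t\in T$, and also that of $\iota$ in degree $q$.

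For $i\geq0$ write $v_i=g_iH$, where $g_0=1$ and $g_{i+1}=g_it_i$ with $t_i\in T$. Define cycles $\zeta_i\in\wh E_q$ and chains $\beta_i^+$ by
\[ \zeta_0=\zeta,\qquad \zeta_{i+1}=t_i^{-1}\theta_{t_i}\zeta_i,\qquad \beta_i^+=g_i\,h_{t_i}\zeta_i. \]
The support of $g_i\zeta_i$ lies in $v_i$ and within distance $ir$ of $\supp\zeta$. This gives the claims about supports. The homotopy formula gives
\[ \iota\zeta-g_m\,\iota\zeta_m=\partial(\beta_0^++\dots+\beta_{m-1}^+). \]
The cosets $v_i$ are disjoint, so a finite subset of $G$ meets only finitely many of the sets $N_r(v_i)$. Thus $b^+$ is well defined, and letting $m\to\infty$ gives $\partial b^+=\iota\zeta$. The other half of the line gives $b^-$ in the same way.
\end{proof}

\begin{proposition}\label{fill}
Suppose that $E_i$ is finitely generated for $i\leq n-2$. There is a number $R$ with the following property. Let $\zeta\in\wh E_{n-2}$ be a cycle with support $\Sigma$, and assume that
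\begin{enumerate}
\item\label{f1} no non-trivial subgroup of $H$ lies in a bounded neighborhood of $\Sigma$;
\item\label{f2} either $H$ is one-ended and $\Sigma$ is finite, or $X$ is not linear.
\end{enumerate}
Then $\iota\zeta=\partial b$ for some $b\in\wh D_{n-1}$ supported in $N_R(H)$. If $\Sigma$ is finite then $b\in D_{n-1}$.
\end{proposition}

\begin{proof}
Take $b^\pm$ from Proposition \ref{transport}. These are functions on the edges of $\Gamma$. After increasing $r$ by one, we may assume that $N_r(v_i)$ contains both endpoints of every edge on which $\beta_i^\pm$ is non-zero. Let $W$ be the set of all these endpoints. Since $b^+-b^-$ is a cycle, we have
\[ b^+-b^-=\partial f \]
for some $f\colon G\to\Z$. The function $f$ is constant on every connected subgraph that avoids $W$.

Call $A\subset G$ \emph{thin} if, for every $\rho$, the set $A\cap N_\rho(H)$ lies in a bounded neighborhood of $\Sigma$. By Lemma \ref{cosets}, each $N_\rho(H)$ meets only finitely many of the sets $N_r(v_i)$. Hence $W$ is thin. No coset $kH$ with $k\in K$ is thin, by \eqref{f1}, since it is at finite Hausdorff distance from $H$.

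\smallskip
\emph{Step 1: after subtracting a constant from $f$, its support is thin.}

Suppose first that $H$ is one-ended and $\Sigma$ is finite. The graph spanned by $N_\rho(H)$ is one-ended and meets $W$ in a finite set. So $f$ is constant on it outside a finite set. The constant is the same for all $\rho$, and we subtract it.

Suppose instead that $X$ is not linear. By Lemma \ref{cosets}, some coset $v$ is disjoint from $N_r(\Lambda)$. Then $f$ is constant on $v$, and we subtract this constant. Each $x\in N_\rho(H)$ is joined to $v$ by a path whose length is bounded in terms of $\rho$. Since $W$ is thin, this path avoids $W$ when $x$ is far enough from $\Sigma$, and then $f(x)=0$. This completes Step 1.

If $N_\rho(kH)$ avoids $W$ then $f$ is constant on it, and the constant is zero because $kH$ is not thin. Otherwise $kH$ is within distance $\rho+r$ of some $v_i$. So Lemma \ref{cosets} gives, for each $\rho$, a number $c(\rho)$ independent of $\zeta$ such that
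\begin{equation}\label{nearline}
\supp f\cap N_\rho(K)\subset N_{c(\rho)}(\Lambda).
\end{equation}

\smallskip
\emph{Step 2: the support of $f$ lies in $N_{R_1}(K)$, with $R_1$ independent of $\zeta$.}

Consider the components of the subgraph spanned by $G\setminus N_r(K)$. The function $f$ is constant on each of them. Each one meets $N_{r+1}(K)$, so they form finitely many $K$--orbits. Call a component \emph{deep} if it lies in no bounded neighborhood of $K$. There is a number $R_1\geq r$ such that all the other components lie in $N_{R_1}(K)$. We must show that $f$ vanishes on every deep component.

Suppose that $f\neq0$ on a deep component $\Omega$. Let $L$ be the stabilizer of $\Omega$ in $K$, and put $Y=\Omega\cap N_{r+1}(K)$. An element of $K$ carrying one point of $Y$ to another preserves $\Omega$. Hence $Y$ consists of finitely many $L$--orbits.

Pick $x\in Y$. The orbit $Lx$ lies in $\supp f$, which is thin. So $L\cap H$ lies in a bounded neighborhood of $\Sigma$, and is trivial by \eqref{f1}. By \eqref{nearline}, $L$ lies in a bounded neighborhood of $\Lambda$. Therefore $l\mapsto lH$ embeds $L$ in a bounded neighborhood of a geodesic line of $X$. Such a neighborhood has $O(m)$ vertices within distance $m$ of $v_0$, so every finitely generated subgroup of $L$ has at most linear growth. Such a group is virtually cyclic \cite{justin}, hence cyclic, as $G$ is torsion-free.

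Thus $L$ is locally cyclic. Since $n-1\geq2$, duality and Shapiro's lemma give
\[ H^1(G;\Z[G/L])\cong H_{n-1}(L;\Z)=0. \]
In degrees at most $2$, the complex $\Hom_G(C,\Z[G/L])$ consists of the $L$--invariant functions on the basis of $C$ that are supported on finitely many $L$--orbits. Let $\chi$ be the characteristic function of $\Omega$. Every edge leaving $\Omega$ has an endpoint in $Y$, so the coboundary of $\chi$ is a $1$--cocycle in this complex. It follows that $\chi$ is constant outside finitely many $L$--orbits.

So either $\Omega$ or its complement is a finite union of $L$--orbits. The first is impossible because $\Omega$ is deep. The second is impossible because the complement contains the infinite group $H$, whose elements lie in distinct $L$--orbits. This contradiction completes Step 2.

\smallskip
\emph{Step 3: taking a cross-section.}

By Step 2 and \eqref{nearline}, $f$ is supported in $N_{R_2}(\Lambda)$ for some $R_2\geq r$ independent of $\zeta$. Put $U_i=N_{R_2}(v_i)$. Since the line is geodesic, Lemma \ref{cosets} gives a number $a$ such that $d(U_i,U_j)\leq1$ implies $|i-j|\leq a$. Let $f^+$ agree with $f$ on $\bigcup_{i\geq0}U_i$ and vanish elsewhere, and put
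\[ b=b^+-\partial f^+. \]
Then $\partial b=\iota\zeta$. We evaluate $b$ on an edge $e$.

Suppose $e$ has an endpoint in $U_i$ with $i>a$. Then it has no endpoint in any $U_j$ with $j\leq0$. So $b^-(e)=0$, and $f^+=f$ at both endpoints. Hence
\[ b(e)=b^+(e)-\partial f(e)=b^-(e)=0. \]
Suppose $e$ has an endpoint in $U_i$ with $i<-a$, or has no endpoint in any $U_i$. Then it has no endpoint in any $U_j$ with $j\geq0$. So $b^+(e)$ and $\partial f^+(e)$ both vanish.

Thus $b$ is supported within distance $1$ of $\bigcup_{|i|\leq a}U_i$. This set lies in $N_R(H)$ for some $R$ independent of $\zeta$. The support of $b$ is also thin, so it is finite if $\Sigma$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Type $\FP$ passes to torsion-free overgroups of finite index. So we may intersect $H$ and $K$ with the orientable subgroup of $G$, and assume that $G$ is orientable.

Suppose first that $H$ is one-ended. Choose $E$ to be finitely generated in degrees at most $n-2$. Every cycle $\zeta\in E_{n-2}$ has finite support, so it satisfies the hypotheses of Proposition \ref{fill}. By Lemma \ref{return}\eqref{r1}, $H$ is of type $\FP_{n-1}$. By Strebel's theorem it has cohomological dimension at most $n-1$, so it is of type $\FP$.

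In general, write $H$ as in \eqref{grushko}. Each $H_i$ is a retract of $H$, hence of type $\FP_{n-2}$, and belongs to a fiber pair by Lemma \ref{factor}. So each $H_i$ is of type $\FP$, and therefore $H$ is too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A torsion-free group that is virtually free, or virtually a closed surface group, is itself free or a closed surface group \cite{stallingsends,eckmannmuller}. So we may again assume that $G$ is orientable. By Theorem \ref{main2}, $H$ is of type $\FP$, and we may take every $E_i$ to be finitely generated.

Suppose that $H$ is one-ended. Then it is not free, so it has cohomological dimension $2$, and $H^2(H;\Z H)\neq0$ \cite[VIII.6.7]{brown}. This group is torsion-free, because $H^1(H;\mathbb F_pH)=0$ for every prime $p$. Hence $H^2(H;\Q H)\neq0$.

For this case only we use infinite chains with rational coefficients. Proposition \ref{transport} and Lemma \ref{return}\eqref{r2} hold for these with the same proofs. The complex $\wh E$ is now the vector space dual of $\Hom_H(E,\Q H)$, so $H_2(\wh E)$ is the dual of $H^2(H;\Q H)$.

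Apply Proposition \ref{transport} to a cycle $\zeta\in\wh E_2$. The chains $b^\pm$ are functions on $G$, and their difference is a constant $\kappa(\zeta)\in\Q$ that depends linearly on $\zeta$. If $\kappa(\zeta)=0$ then $b^+=b^-$ is supported in
\[ \bigcup_{i\geq0}N_r(v_i)\ \cap\ \bigcup_{i\leq0}N_r(v_i). \]
This set lies in a bounded neighborhood of $H$, by Lemma \ref{cosets}, so $\zeta$ is a boundary by Lemma \ref{return}\eqref{r2}. Since $H_2(\wh E)\neq0$, it follows that $\kappa\neq0$ and that $H_2(\wh E)$ has dimension one.

Thus $H^2(H;\Q H)$ has dimension one. Bowditch \cite{bowditch} proved that a group of type $\FP_2$ with this property is virtually a closed surface group. So $H$ is a closed surface group. Moreover, if $\kappa(\zeta)\neq0$ then the supports of $b^+$ and $b^-$ cover $G$, and so $G=N_r(\Lambda)$. Hence $K$ has finite index in $G$ and $X$ is linear. Lemma \ref{linear} finishes this case.

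Next suppose only that $H$ is not free. Then it has a one-ended free factor $H_1$. The previous case applies to the pair $(K_1,H_1)$ of Lemma \ref{factor}, so $K_1$ has finite index in $G$. Then the free factor $H_1=K_1\cap H$ has finite index in $H$. This forces $H=H_1$, and we are in the previous case.

Finally suppose that $H$ is free and non-abelian. Take $E$ to be the chain complex of a Cayley tree of $H$. This tree has uncountably many lines, so one of them is not the axis of any element. Let $\zeta\in\wh E_1$ be the sum of the consistently oriented edges of this line. Elements of $H$ at bounded distance in $G$ are at bounded distance in the tree. So if a non-trivial subgroup of $H$ lay in a bounded neighborhood of $\supp\zeta$, the line would be an axis. Thus $\zeta$ satisfies hypothesis \eqref{f1} of Proposition \ref{fill}.

If $X$ were not linear, that proposition and Lemma \ref{return}\eqref{r2} would give $\zeta\in\partial\wh E_2=0$, which is false. So $X$ is linear and Lemma \ref{linear} applies.
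\end{proof}

\begin{proof}[Proof of Corollary \ref{ascendant}]
By Lemma \ref{chain} and Theorem \ref{main}, $H$ is finitely presented. Hillman's theorem \cite{hillman06} states that a $\PD_3$ group with a non-trivial ascendant $\FP_2$ subgroup of infinite index is the group of a Seifert fibered $3$--manifold, or is virtually the group of a surface bundle over the circle. By geometrization, a $\PD_3$ group that is virtually a $3$--manifold group is itself one; see \cite[Section 5]{hillmanq}.
\end{proof}

\begin{remark}
The ambient group of a $\PD_3$ pair is finitely generated and embeds in a $\PD_3$ group, by doubling along the boundary \cite{bierieckmann}. So Lemma \ref{chain} and Theorem \ref{main} show that its finitely generated ascendant subgroups of infinite index are finitely presented. In particular, the description of subnormal subgroups of $\PD_3$ pairs in \cite[Theorem 9.12]{hillmanbook} holds with $\FP_2$ replaced by finite generation.

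In the same way, Theorem \ref{main2} shows that ascendant $\FP_2$ subgroups of infinite index in $\PD_4$ groups are of type $\FP$.
\end{remark}

\section{Examples}

All three cases of Theorem \ref{main} occur. Closed surface bundles over the circle give the third. For the other two, let $K$ be the trefoil knot group and $G$ the group of the double of the knot exterior. The commutator subgroup of $K$ is free of rank two, which gives the second case. The center of $K$ gives the first. The quotient by the center is $\Z/2\ast\Z/3$, which has infinitely many ends, so the last assertion of the theorem does not extend to cyclic $H$.

Now let $G$ be the product of two closed orientable surface groups of genus two. This is a $\PD_4$ group, and it contains $K=F_2\times F_2$. Let $H$ be the kernel of the map $K\to\Z$ that sends the four standard generators to $1$. It is finitely generated but not of type $\FP_2$; see \cite{bieri}. Thus Theorem \ref{main} fails in dimension four, and for $n=4$ the hypothesis $\FP_{n-2}$ in Theorem \ref{main2} cannot be lowered to $\FP_{n-3}$.

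Lastly, consider the finite-index splittings studied in \cite{fm}. Suppose that a finitely generated subgroup $K$ of a $\PD_3$ group acts minimally on an infinite locally finite tree, with a finitely generated vertex stabilizer $H$ that is not cyclic. Then $(K,H)$ is a fiber pair, so $K$ has a finite-index subgroup $H_0\rtimes\Z$ with $H_0$ elliptic. This subgroup also acts minimally. Hence $H_0$ acts trivially, and the tree is a line.

Finite generation of $H$ is essential here. The free group $F_2$ embeds in a $\PD_3$ group, and by \cite[Section 4]{fm} it acts minimally on the $5$--valent tree with stabilizers that are free of infinite rank.

\end{document}
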